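\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Subfactor projections via Whitehead graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Taylor's theorem that the projection of a free factor $B$ to the free factor complex of a free factor $A$ has bounded diameter, unless $A$ is contained in $B$ or the two are disjoint, and that these projections satisfy the Behrstock inequality. Both statements follow from one inequality between edge crossing numbers, which is proved by counting vertices in a finite tree. The constants are explicit and do not depend on the rank of the free group.
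\end{abstract}
\maketitle

\section{Introduction}

Subfactor projections were introduced by Bestvina and Feighn \cite{BFproj} as a counterpart, for $\Out(F_n)$, of the subsurface projections of Masur and Minsky \cite{MM}. Taylor \cite{Tay} then found the natural hypotheses under which a free factor $B$ can be projected to the free factor complex $\FF(A)$ of a free factor $A$, and proved the analog of Behrstock's inequality \cite{Be} in that generality. His argument is built on the analysis in \cite{BFproj} of folding paths in Outer space and of the paths they induce in the $A$-cover. The resulting constants depend on $n$ and are not computed.

The purpose of this note is to prove Taylor's theorem without that machinery. Free factors $A$ and $B$ are \emph{disjoint} if $F_n=A*B'*C$, where $B'$ is a conjugate of $B$ and $C$ may be trivial. They \emph{overlap} if they are not disjoint and neither is conjugate into the other. The remaining notation is recalled in Section \ref{background}.

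\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Tay}}]\label{main}
Let $A$ and $B$ be free factors of $F_n$ with $\rank(A)\ge 2$. At least one of the following holds:
\begin{enumerate}
\item $A$ is conjugate into $B$,
\item $A$ and $B$ are disjoint,
\item $\pi_A(B)$ is a nonempty subset of $\FF(A)$ of diameter at most $12$.
\end{enumerate}
The projections are $\Out(F_n)$-equivariant. If $A$ and $B$ overlap and both have rank at least $2$, then every marked graph $G$ satisfies
$$\min\{d_A(B,G),\,d_B(A,G)\}\le 18 .$$
\end{theorem}

Rather than compare two marked graphs along a path, we exhibit one element $w\in A$ near which the whole projection lies. For an edge $e$ of a marked graph $G$, let $|x|_e$ be the number of times the immersed loop representing $x\in F_n$ crosses $e$, and let $|A|_e$ be the number of edges over $e$ in the core $A|G$ of the $A$-cover. Call a nontrivial element $b$ \emph{disjoint} from $A$ if $F_n=A*C$ with $b$ conjugate into $C$.

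\begin{proposition}\label{crossing}
Let $A$ be a free factor of $F_n$ and let $b\in F_n$ be a nontrivial element that is not disjoint from $A$. There is a nontrivial $w\in A$ such that, for every marked graph $G$ and every edge $e$ of $G$ with $|A|_e\ge1$,
$$|w|_e\le 2|A|_e+|b|_e-2 .$$
\end{proposition}

When $|b|_e=0$, the loop $w$ must cross some edge of $A|G$ at most once, and this gives the diameter bound. When $b$ has no more edges than $A|G$, the loop $w$ must cross some edge of $A|G$ at most twice, and this gives the Behrstock inequality. Besides Bass--Serre theory and Stallings folds, we quote only Whitehead's cut vertex lemma and the elementary fact that the subgraphs of a marked graph span a set of diameter at most $4$ in the factor complex.

The element $w$ is read off from a cycle in the Whitehead graph of $b$ relative to $A$. Relative Whitehead graphs and the monodromy of their cycles are due to Guirardel and Horbez \cite[Section 5.1]{GH}, and Lemma \ref{nocut} below is their version of Whitehead's length reduction \cite{Wh, StWh}, reproved in the form we need. Cashen and Macura \cite{CM} used Whitehead graphs over subtrees to study cut sets in quotients of $\partial F_n$, and Clay and Uyanik \cite{CU} extended that method to free products in order to bound projections to the $\mathcal Z$-factor graph. The finite tree in which we count is modeled on the intersection pattern of a sphere with a sphere system in Hatcher's normal form \cite{Ha}; compare Guirardel's core \cite{Gu}. Its leaves play the role of the innermost disks with which Hamenst\"adt and Hensel \cite{HH} define submanifold projections. To our knowledge, Proposition \ref{crossing} and the independence of the constants from $n$ are new. For surfaces, an elementary proof of Behrstock's inequality with explicit constants was given by Leininger; see \cite{Ma}.

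We point out that this note concerns Theorem \ref{main} only. It does not reprove the Bounded Geodesic Image Theorem of \cite{BFproj, Tay}, nor the results of \cite{BFproj} on projections to free splitting complexes.

\section{Background}\label{background}

Write $F=F_n$. Free factors are nontrivial unless stated otherwise. By the Kurosh subgroup theorem, a free factor of $F$ meets any subgroup $H$ in a possibly trivial free factor of $H$. In particular, each nontrivial $x\in F$ lies in a smallest free factor, which we denote by $\dot x$. A \emph{free splitting} is a minimal action on a simplicial tree, other than a point, with trivial edge stabilizers. An element or subgroup is \emph{elliptic} if it fixes a vertex.

A \emph{marked graph} is a finite connected graph $G$ with no vertices of valence one, together with an identification of $\pi_1(G)$ with $F$ up to conjugation. Vertices of valence two are allowed. For a nontrivial finitely generated $H\le F$, the core $H|G$ of the $H$-cover is a marked graph for $H$, with the cell structure pulled back from $G$. Let $|H|_e$ be the number of its edges over the edge $e$ of $G$, and let $\vol(H|G)=\sum_e|H|_e$. Thus $|x|_e=|\langle x\rangle|_e$. If $x\in H$, then $|x|_e$ is also the total number of times that the immersed loop of $x$ in $H|G$ crosses the edges over $e$. We say that $H$ is \emph{embedded} in $G$ if $H|G\to G$ is injective.

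Let $A$ be free of rank at least $2$. The vertices of $\FF(A)$ are the conjugacy classes of proper free factors of $A$. In rank at least $3$ the edges record inclusion. In rank $2$ they join factors generated by the two elements of a basis. Distance in $\FF(A)$ is written $d_A$. For a marked $A$-graph $\Gamma$, let $\pi(\Gamma)\subset\FF(A)$ be the set of proper free factors carried by connected subgraphs of $\Gamma$. By \cite[Lemma 3.1]{BFhyp},
\begin{equation}\label{four}
\diam\,\pi(\Gamma)\le4 .
\end{equation}

For free factors $A,B$ of $F$ with $\rank(A)\ge 2$, put $\pi_A(G)=\pi(A|G)$. If $A$ is neither conjugate into $B$ nor disjoint from $B$, put
$$\pi_A(B)=\bigcup\{\pi_A(G): B\text{ is embedded in }G\},$$
which is nonempty, and put $d_A(B,G)=\diam(\pi_A(B)\cup\pi_A(G))$.

In \cite{Tay} one also projects a free splitting $T$ in which $A$ is not elliptic, by taking the set $\pi_A(T)$ of vertex groups of one-edge collapses of the minimal $A$-subtree. Blowing up the vertices of $T/F$ to roses yields a marked graph $G$ with $\pi_A(T)\subset\pi_A(G)$, in which every nontrivial vertex group of $T$ is embedded. So the sets defined above contain those of \cite{Tay}, and our upper bounds apply to both.

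We estimate distances with the following lemma. Up to the constants, it is the simplest case of \cite[Lemma 3.2]{BFhyp}. Note that $\dot u\in\pi(\Gamma)$ whenever $u$ is an embedded circle in $\Gamma$.

\begin{lemma}\label{distance}
Let $\Gamma$ be a marked $A$-graph with $\rank(A)\ge2$, let $\epsilon$ be an edge of $\Gamma$, and let $x\in A$ be nontrivial.
\begin{enumerate}
\item If $x$ crosses $\epsilon$ at most once, then $\dot x\ne A$ and $d_A(\dot x,\dot u)\le2$ for some embedded circle $u$ that avoids $\epsilon$.
\item If $\dot x\neq A$ and $x$ crosses $\epsilon$ at most twice, then $d_A(\dot x,\dot u)\le4$ for some embedded circle $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ avoids $\epsilon$, choose $u$ in the component of $\Gamma-\epsilon$ that contains $x$. That component carries a proper free factor containing both $\dot x$ and $\dot u$. If $x$ crosses $\epsilon$ once, then $\epsilon$ is nonseparating and $A=\pi_1(\Gamma-\epsilon)*\langle x\rangle$. For any embedded circle $u\subset\Gamma-\epsilon$, the elements $x$ and $u$ are then part of a basis.

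(2) At a vertex of $\dot x|\Gamma$, attach subdivided circles spelling a basis of a free factor complementary to $\dot x$, in reduced form. This gives a graph $\Gamma_0$ and a homotopy equivalence $\Gamma_0\to\Gamma$ taking edges to edges. Factor it into Stallings folds $\Gamma_0\to\Gamma_1\to\dots\to\Gamma_m=\Gamma$ \cite{St}. Every vertex of $\Gamma_0$ has two directions with distinct images in $\Gamma$. This persists under folding, so each $\Gamma_i$ is a marked graph. The loop $x$ in $\dot x|\Gamma$ immerses in $\Gamma$, hence in each $\Gamma_i$, where it crosses the edges over $\epsilon$ at most twice in total.

We claim that some $\Gamma_i$ has an edge $\epsilon'$, crossed at most once by $x$, such that at most one edge other than $\epsilon'$ lies over $\epsilon$. If $\Gamma_0$ has only one edge over $\epsilon$, take $i=0$ and choose $\epsilon'$ in an attached circle. Otherwise, since a fold identifies just one pair of edges, some $\Gamma_i$ has exactly two edges over $\epsilon$, and one of these will do.

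By (1), $d_A(\dot x,\dot y)\le2$ for an embedded circle $y\subset\Gamma_i$ avoiding $\epsilon'$. The image of $y$ in $\Gamma$ crosses $\epsilon$ at most once. Now apply (1) to $y$.
\end{proof}

\section{Whitehead graphs and the crossing inequality}\label{whitehead}

In this section we prove Proposition \ref{crossing}. We first reduce to the case where
\begin{equation}\label{fill}
A\ne F,\text{ and $A$ and $b$ are not both elliptic in any free splitting of }F. \tag{$*$}
\end{equation}
Let $F'$ be a free factor of least rank containing $A$ and a conjugate of $b$, and replace $b$ by that conjugate. If $F'=A$, then $w=b$ satisfies the proposition. Otherwise \eqref{fill} holds for $F'$. Indeed, suppose that $A$ and $b$ are elliptic in a free splitting of $F'$, which we may collapse to have one orbit of edges. By minimality of the rank, they fix vertices in different orbits. Then $F'=F_1*F_2$ with $A\le F_1$ and $b$ conjugate into $F_2$, so $b$ is disjoint from $A$, contrary to hypothesis. Finally, the inequality for an edge $e$ of $G$ follows by summing the inequalities for those edges $e'$ of $F'|G$ that lie over $e$ and have $|A|_{e'}\ge1$. We therefore assume \eqref{fill} for the rest of the section.

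Call a free splitting an \emph{$A$-rose} if its quotient graph of groups has a single vertex, with group $A$. These are the Bass--Serre trees of the decompositions $F=A*\langle c_1\rangle*\dots*\langle c_k\rangle$, with one loop for each $c_i$. Fix an $A$-rose $S$ in which the translation length of $b$ is least, all edges having length one. Let $o$ be the vertex with stabilizer $A$, and let $L$ be the axis of $b$. A \emph{direction} at a vertex is an oriented edge starting there. Since $F$ is torsion-free, it acts on $S$ without inversions.

The \emph{Whitehead graph} $W_v$ at a vertex $v$ of $S$ has the directions at $v$ as its vertices. It has one edge for each coset $g\langle b\rangle$ with $v\in gL$, joining the two directions of $gL$ at $v$. Thus $gW_v=W_{gv}$, no edge is a loop, and $A$ acts freely on $W=W_o$ with finite quotient.

\begin{lemma}\label{nocut}
Every component of $W$ is infinite, and so is every component of $W-d$ for each vertex $d$ of $W$.
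\end{lemma}

\begin{proof}
Call a finite nonempty set $Z$ of vertices of $W$ \emph{admissible} if $aZ\cap Z=\emptyset$ for all nontrivial $a\in A$. Let $\delta(Z)$ be the number of edges of $W$ with exactly one endpoint in $Z$. For admissible $Z$, blow up $S$ as follows: for each $g\in F$, detach the directions $gZ$ from $go$, attach them to a new vertex, and join that vertex to $go$ by a new edge. The result has no vertex of valence one, so it is a free splitting $S_Z$. Its quotient has two vertices, with groups $A$ and $1$, and one new edge. The loop of $b$ crosses the new edge $\delta(Z)$ times, and crosses each old edge as often as before. If $\delta(Z)=0$, then collapsing the old edges contradicts \eqref{fill}. Hence
\begin{equation}\label{positive}
\delta(Z)>0\quad\text{for every admissible }Z .
\end{equation}
A finite component of $W$ would have trivial stabilizer in $A$, so it would be admissible and violate \eqref{positive}. This proves the first assertion.

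Suppose that $Y$ is the vertex set of a finite component of $W-d$. By the first assertion, $Y^+=Y\cup\{d\}$ spans a connected subgraph. We claim that $Y^+$ is admissible. Suppose that $aY^+$ meets $Y^+$ for some $a\neq1$. If $d\notin aY^+$, then $aY^+$ is connected in $W-d$ and meets $Y$. It then lies in $Y$, which has too few elements. So $d\in aY$, and by symmetry $ad\in Y$. But now no edge leaves the finite set $Y\cup aY$, a contradiction.

Every edge leaving $Y$ ends at $d$, so $\delta(Y)+\delta(Y^+)=\delta(\{d\})$. By \eqref{positive}, both summands are less than $\delta(\{d\})$, which is the number of times $b$ crosses the loop $\eta$ of $S/F$ under $d$. The two ends of $\eta$ correspond to two orbits $Ad$ and $Ad'$ of directions at $o$, and $Y$ misses $Ad$. Put $Z=Y$ if $Y$ meets $Ad'$, and $Z=Y^+$ if it does not. Then $Z$ meets exactly one of the two orbits, so $\eta$ joins the two vertices of $S_Z/F$. Collapsing $\eta$ produces an $A$-rose, and the translation length of $b$ has changed by $\delta(Z)-\delta(\{d\})<0$. This contradicts the choice of $S$.
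\end{proof}

We can now define $w$. The map $W\to W/A$ is a regular covering of a finite graph. If every embedded circle of $W/A$ lifted to a closed loop, the components of $W$ would be finite. So the preimage of some embedded circle is a disjoint union of lines. Let $\ell$ be one of these lines and let $w$ generate its stabilizer in $A$. By construction,
\begin{equation}\label{lines}
\text{the lines $g\ell\subset W_{go}$, one for each coset $g\langle w\rangle$, are pairwise disjoint.}
\end{equation}

To compare $S$ with a marked graph we use the boundary $\partial F$. The tree $S$ is obtained from the Cayley tree for a basis of $A$ together with $c_1,\dots,c_k$ by collapsing the edges labeled by the basis of $A$. So each direction of $S$ is an oriented edge of the Cayley tree. Its \emph{shadow} is the set of points of $\partial F$ that lie beyond this edge. Directions at $o$ correspond to words $ac_i^{\pm1}$ with $a\in A$, and the shadow consists of the infinite reduced words that begin with $ac_i^{\pm1}$. This description shows the following, for each vertex $v=go$.
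\begin{enumerate}
\item[(S1)] $\partial F$ is the disjoint union of $g\partial A$ and the shadows of the directions at $v$.
\item[(S2)] Every neighborhood of $g\partial A$ contains all but finitely many of these shadows.
\item[(S3)] For a direction $d$ at $o$, the shadows of $gw^id$ converge to $gw^{\pm\infty}$ as $i\to\pm\infty$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{crossing}]
Fix $G$ and $e$ with $|A|_e\ge1$. A lift $\tilde e$ of $e$ to the universal cover $\tilde G$ divides $\partial F$ into two clopen sets, which we color black and white. Call a subset of $\partial F$ \emph{mixed} if it contains both colors. For nontrivial finitely generated $H\le F$, the edges of $H|G$ over $e$ correspond to the cosets $gH$ for which the minimal subtree of $gHg^{-1}$ in $\tilde G$ contains $\tilde e$. Hence
\begin{equation}\label{count}
|H|_e=\#\{gH: g\partial H\text{ is mixed}\}.
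\end{equation}
Call a vertex $go$ of $S$ \emph{essential} if $g\partial A$ is mixed. There are $|A|_e$ essential vertices.

The color of an infinite reduced word depends only on an initial segment of bounded length. So there is a nonempty finite subtree $\tau\subset S$ such that no direction leaving $\tau$ has a mixed shadow: take the image of a large ball in the Cayley tree. Choose $\tau$ minimal with this property. It contains every essential vertex, because for $go\notin\tau$ the set $g\partial A$ lies in the shadow of a direction leaving $\tau$.

Give each direction leaving $\tau$ the color of its shadow. For a vertex $v$ of $\tau$, let $\val(v)$ be its valence in $\tau$, which is the number of uncolored vertices of $W_v$. Let $m(v)$ be the number of edges of $W_v$ that join a black vertex to a white one. We make three observations.

\smallskip
(a) \emph{$\sum_{v\in\tau}m(v)\le|b|_e$.} An edge counted by $m(v)$ is a coset $g\langle b\rangle$ whose line $gL$ leaves $\tau$ in both directions from $v$. So $gL\cap\tau=\{v\}$, and the coset is counted at no other vertex. The points $gb^{\pm\infty}$ lie in the shadows of these two directions and therefore have different colors. Now apply \eqref{count}.

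\smallskip
(b) \emph{$|w|_e\le\sum_{v\text{ essential}}(\val(v)+m(v))$.} Let $g\langle w\rangle$ be a coset for which the points $gw^{\pm\infty}$ have different colors. Then $v=go$ is essential, and by (S3) the line $g\ell\subset W_v$ contains vertices of both colors. It must therefore contain an uncolored vertex or an edge counted by $m(v)$. The claim follows from \eqref{lines} and \eqref{count}.

\smallskip
(c) \emph{If $v\in\tau$ is not essential, then $\val(v)+m(v)\ge2$.} Since $\tau$ contains an essential vertex, $\val(v)\geq1$. So we may assume that $v=go$ is a leaf, with $d$ the direction at $v$ along $\tau$. Say that $g\partial A$ is white, and let $Y$ be the set of black directions at $v$. By (S2), $Y$ is finite. If $Y$ were empty, then by (S1) the reverse of $d$ would have a white shadow, and we could delete $v$ from $\tau$. So $Y$ is nonempty. By Lemma \ref{nocut}, some edge of $W_v$ joins $Y$ to a vertex outside $Y\cup\{d\}$. That vertex is white, so $m(v)\ge1$.

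\smallskip
Let $N$ be the number of vertices of $\tau$, so that $\sum_{v\in\tau}\val(v)=2N-2$. Using (b) and (c), and then (a), we obtain
\begin{align*}
|w|_e&\le\sum_{v\in\tau}\bigl(\val(v)+m(v)\bigr)-2\bigl(N-|A|_e\bigr)\\
&\le(2N-2)+|b|_e-2N+2|A|_e=2|A|_e+|b|_e-2. \qedhere
\end{align*}
\end{proof}

For example, let $F=\langle c,x,y\rangle$, $A=\langle x,y\rangle$ and $b=c^2x$. Then $W$ is a disjoint union of lines and we may take $w=x=c^{-2}b$. In the rose with petals $c,b,y$, equality holds on all three edges.

\section{Diameter bounds}\label{diameter}

The next lemma locates the projection of $B$ using any one element of $B$ that is not disjoint from $A$.

\begin{lemma}\label{center}
Let $A$ and $B$ be free factors such that $\rank(A)\ge2$ and $A$ is not conjugate into $B$. Let $b\in B$ be a nontrivial element that is not disjoint from $A$, and let $w$ be given by Proposition \ref{crossing}. Then $\dot w\ne A$, and every element of $\pi_A(B)$ is within distance $6$ of $\dot w$.
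\end{lemma}

\begin{proof}
Let $B$ be embedded in $G$. Since $A$ is not conjugate into $B$, some edge $e$ outside the subgraph $B|G$ has $|A|_e\ge1$. As $|b|_e=0$, Proposition \ref{crossing} gives $|w|_e<2|A|_e$. So $w$ crosses one of the $|A|_e$ edges of $A|G$ over $e$ at most once. By Lemma \ref{distance}(1) and \eqref{four}, $\dot w$ is a proper free factor of $A$ within distance $6$ of every element of $\pi_A(G)$.
\end{proof}

\begin{theorem}\label{well}
Let $A$ and $B$ be free factors with $\rank(A)\ge2$. If $A$ is neither conjugate into $B$ nor disjoint from $B$, then $\diam\,\pi_A(B)\le12$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $B$ and put $b=x_1^2\cdots x_r^2$. Then $\dot b=B$. This is clear for $r=1$. For $r\ge2$ the classical Whitehead graph of $b$ is a circle, whereas that of a cyclically reduced word in a proper free factor is disconnected or has a cut vertex \cite{Wh, StWh}.

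If $F=A*C$ with $b$ conjugate into $C$, then $B=\dot b$ is conjugate to a free factor of $C$, and $A$ and $B$ are disjoint. So $b$ is not disjoint from $A$, and Lemma \ref{center} places $\pi_A(B)$ in a ball of radius $6$.
\end{proof}

\section{Properties}\label{properties}

Equivariance is built into the definitions. An outer automorphism $\phi$ carries the marked graphs in which $B$ is embedded to those in which $\phi B$ is embedded, and it identifies $A|G$ with $\phi A|\phi G$. Hence $\pi_{\phi A}(\phi B)=\phi\,\pi_A(B)$. The following theorem therefore completes the proof of Theorem \ref{main}.

\begin{theorem}\label{behrstock}
If $A$ and $B$ are overlapping free factors of rank at least $2$ and $G$ is a marked graph, then
$$\min\{d_A(B,G),\,d_B(A,G)\}\le18 .$$
\end{theorem}

\begin{proof}
By symmetry we may assume that $\vol(B|G)\le\vol(A|G)$. Let $b\in B$ be represented by an embedded circle in $B|G$. Then $\dot b\in\pi_B(G)$ and $\sum_e|b|_e\le\vol(A|G)$.

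Suppose first that $b$ is disjoint from $A$, say $F=A*C$ with $b$ conjugate into $C$. Let $G'$ be the wedge of a rose for $A$ and a rose for $C$. As $A$ and $B$ are not disjoint, $B$ is not conjugate into $C$. So $B|G'$ has an edge over the rose for $A$, and $b$ does not cross this edge. By Lemma \ref{distance}(1), $\dot b$ is within distance $2$ of an element of $\pi_B(G')\subset\pi_B(A)$. Theorem \ref{well} and \eqref{four} now give $d_B(A,G)\le12+2+4=18$.

Suppose instead that $b$ is not disjoint from $A$, and let $w$ be given by Proposition \ref{crossing}. Sum the inequality of that proposition over the edges $e$ with $|A|_e\ge1$. We find that the length of $w$ in $A|G$ is less than
$$2\,\vol(A|G)+\sum_e|b|_e\le3\,\vol(A|G).$$
So $w$ crosses some edge of $A|G$ at most twice. By Lemma \ref{center}, $\dot w$ is a proper free factor of $A$ within distance $6$ of every element of $\pi_A(B)$. By Lemma \ref{distance}(2) and \eqref{four}, it is within distance $8$ of every element of $\pi_A(G)$. Hence $d_A(B,G)\le14$.
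\end{proof}

We end by noting that the same bound holds when $G$ is replaced by a free splitting $T$ in which neither $A$ nor $B$ is elliptic, which is the form stated in \cite[Section 5]{Tay}. Indeed, a marked graph $G$ obtained by blowing up $T$ satisfies $\pi_A(T)\subset\pi_A(G)$ and $\pi_B(T)\subset\pi_B(G)$.

\end{document}
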